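\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem*{resultA}{Theorem A}
\newtheorem*{resultB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\As}{{\mathscr A}}
\newcommand{\Ds}{{\mathscr D}}
\newcommand{\Ks}{{\mathscr K}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\h}{{\mathfrak h}}
\newcommand{\ab}{{\mathfrak t}}
\newcommand{\con}{\mathfrak{con}^{\T}(\Ds)}
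\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}

\title[Moduli of toric contact manifolds]
{Moduli of toric contact manifolds in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify toric contact manifolds of any codimension, without compactness or
transversality assumptions, by a map to a grassmannian and a class of
connections. This corrects and extends a theorem of Apostolov, Calderbank,
Gauduchon and Legendre. We also answer their question on the vanishing of a
sheaf cohomology group: it can be infinite dimensional as soon as the rank and
the codimension both exceed one.
\end{abstract}

\maketitle

\section*{Introduction}

A recurring principle in toric geometry is that a space can be rebuilt from its
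momentum map. Delzant~\cite{Delzant} established this for compact symplectic
manifolds. Lerman~\cite{Lerman}, completing work of Banyaga--Molino~\cite{BM}
and Boyer--Galicki~\cite{BG}, treated compact contact manifolds, and
Karshon--Lerman~\cite{KL} treated noncompact symplectic manifolds. In these
settings the only invariant beyond the momentum map on the orbit space is a
Chern class.

Apostolov, Calderbank, Gauduchon and Legendre~\cite{ACGL} initiated the
corresponding theory for distributions of higher corank. They call a rank $2m$
distribution $\Ds$ on a $(2m+\ell)$-manifold $N$ \emph{contact}, of rank $m$
and codimension $\ell$, when its Levi form has a nondegenerate component at
each point, and they study effective actions of an $(m+\ell)$-torus $\T$ which
preserve $\Ds$. Their main theorem concerns compact manifolds of \emph{Reeb
type}, a global transversality condition on the action. The orbit space is then
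a polytope, and it embeds in the grassmannian $\Gr_\ell(\ab^*)$, where $\ab$ is
the Lie algebra of $\T$. The theorem asserts that the manifolds with a given
\emph{grassmannian image} $\Xi$ are parametrized by $H^1(\Xi,\con)$, where
$\con$ is the sheaf of invariant contact vector fields. This group is shown to
vanish in some cases, including products of spheres, and the authors ask
whether it always does. Their structures have been applied in K\"ahler
geometry~\cite{lrtg} and related to $k$-contact geometry~\cite{LRS}, but we
know of no later progress on the classification or on this question.

Our purpose is to settle both, and to remove the hypotheses on the action. It
turns out that the parametrization in~\cite{ACGL} (we refer throughout to the
arXiv version) needs correcting. It rests on the assertion, drawn from the
remark closing \S3.1 there, that the grassmannian image determines $\Ds$
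locally. This fails already on $\Sph^5\times\Sph^1$ (Example~\ref{e:counter}
below). The missing invariant is a connection, taken modulo those changes which
the distribution cannot detect, and $H^1(\Xi,\con)$ accounts only for the
manifolds which are locally isomorphic to a given one.

The paper proceeds as follows. In \S\ref{s:trans} we show that the local
transversality which is part of the definition of a toric contact manifold
in~\cite{ACGL} is automatic, and that the action is \emph{locally standard}.
This lets us use the smooth theory of such actions, due to
Wiemeler~\cite{Wiemeler} and Karshon--Kuroki~\cite{KK} and going back to
\cite{HS,KL}, which replaces $N$ by a principal $\T$-bundle over the manifold
with corners $Q=N/\T$; we review it in \S\ref{s:charts}. In \S\ref{s:levi} we
describe $\Ds$ by a connection on this bundle and the grassmannian momentum map
$\cE\colon Q\to\Gr_\ell(\ab^*)$ of~\cite{ACGL}. The contact condition involves
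only $\cE$, and the maps which arise are the \emph{Delzant maps} of
Definition~\ref{d:delzant}. In \S\ref{s:class} and \S\ref{s:exist} we deduce
our first main result.

\begin{resultA}
Toric contact manifolds, whether or not compact or of Reeb type, are classified
up to equivariant contactomorphism by triples $(Q,\cE,c)$ up to diffeomorphism.
Here $\cE\colon Q\to\Gr_\ell(\ab^*)$ is any Delzant map, and $c$ is any element
of the group $\cM(\cE)$ of principal $\T$-bundles with connection over $Q$,
modulo $1$-forms with values in the annihilator of $\cE$.

If $\ell\geq2$, an effective action of an $(m+\ell)$-torus on a connected
$(2m+\ell)$-manifold preserves some contact structure of codimension $\ell$ if
and only if it is locally standard.
\end{resultA}

In Section~\ref{s:reeb} we specialize to Reeb type, where the group can be
computed from an explicit second order differential operator on the polytope.

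\begin{resultB}
Let $\Xi$ be the grassmannian image of a compact toric contact manifold of Reeb
type, of rank $m$ and codimension $\ell$. The isomorphism classes of toric
contact manifolds with grassmannian image $\Xi$ form a vector space $\cM(\Xi)$,
the cokernel of the operator~\eqref{eq:P}. It contains $H^1(\Xi,\con)$ as a
subspace, whose cosets are the local isomorphism classes.
\begin{enumerate}
\item $\cM(\Xi)=0$ if $m=1$ or $\ell=1$, or if $m=\ell=2$ and the Levi form has
exactly two degenerate components, up to scale, at every point.
\item If $(m-1)(\ell-1)\geq2$, then $\cM(\Xi)/H^1(\Xi,\con)$ is infinite
dimensional for every $\Xi$, while $H^1(\Xi,\con)=0$ for generic $\Xi$.
\item If $m,\ell\geq2$, then $\Xi$ can be modified over an arbitrarily small
ball so that $H^1(\Xi,\con)$ becomes infinite dimensional.
\item The origin of $\cM(\Xi)$ is the only class admitting a contactomorphism
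which inverts the torus action. Any manifold with an invariant Levi definite CR
structure belongs to this class.
\end{enumerate}
\end{resultB}

Thus $H^1(\Xi,\con)$ vanishes for all $\Xi$ of a given rank and codimension
precisely when $\min(m,\ell)=1$. By (iv), a uniqueness theorem of Delzant's kind
does hold for the contact manifolds underlying the compact toric
Levi--K\"ahler manifolds of~\cite{lrtg}. Parts (i) and (ii) decide whether $\Xi$
determines $N$ in every case except $m=\ell=2$. There the classification still
applies and both answers occur, but the operator can degenerate or change type,
and we do not have a necessary and sufficient geometric condition for its
cokernel to vanish.

\section{Invariant distributions and connections}

\subsection{Contact torus actions and transversality}\label{s:trans}

Fix $m,\ell\geq1$ and a torus $\T=\ab/2\pi\Lambda$ of dimension $n=m+\ell$.
Throughout, $N$ is a connected $(2m+\ell)$-manifold with an effective action of
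$\T$, and $K_v$ is the vector field generated by $v\in\ab$. Annihilators are
denoted by a superscript $0$.

We recall some notions from~\cite[\S1]{ACGL}. Let $\Ds\leq TN$ have rank $2m$.
For a section $\alpha$ of $\Ds^0$, the form $\d\alpha|_\Ds$ depends only
pointwise on $\alpha$; these forms are the components of the \emph{Levi form}.
Let $U_\Ds\sub\Ds^0$ be the open set of those $\alpha$ for which it is
nondegenerate. Then $\Ds$ is \emph{contact} if $U_\Ds$ meets every fibre of
$\Ds^0$. The canonical $2$-form of $T^*N$ is symplectic on $U_\Ds$. If $\Ds$ is
$\T$-invariant, the lifted action on $U_\Ds$ is hamiltonian, and its momentum
map is the restriction of the invariant, fibrewise linear map
\[
\mu\colon\Ds^0\to\ab^*,\qquad\ip{\mu(\alpha),v}=\alpha(K_v).
\]

\begin{defn}
A \emph{toric contact manifold} is a manifold $N$ as above with a
$\T$-invariant contact distribution $\Ds$ of rank $2m$. An \emph{isomorphism}
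is an equivariant diffeomorphism which matches the distributions.
\end{defn}

In~\cite{ACGL}, $N$ is also required to be compact and \emph{locally Reeb
type}, which means that $\mu$ is injective on each fibre. The second requirement
is redundant; for $\ell=1$ this is due to Lerman~\cite[Lemma~2.12]{Lerman}.
Following~\cite{KK,Wiemeler}, an action is \emph{locally standard} if the
stabilizer $H$ of each point $z$ is a subtorus, and the nonzero weights of $H$
on $T_zN$ form a basis of its weight lattice.

\begin{prop}\label{p:trans}
On any toric contact manifold, $\mu$ is injective on each fibre of $\Ds^0$, and
the action is locally standard.
\end{prop}
\begin{proof}
Let $z\in N$ have stabilizer $H$ with Lie algebra $\h$. Put $V=\Ds^0_z$ and let
$H'$ be the kernel of the action of $H$ on $V$. As $H$ is compact abelian, the
vectors with stabilizer $H'$ are dense in $V$, so we may choose one, $\alpha$,
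in $U_\Ds$. Let $k=\dim H'$ and let $O\leq T_\alpha U_\Ds$ be the tangent space
to the orbit of $\alpha$. It is isotropic of dimension $n-k$, so
$W=O^\perp/O$ is symplectic of dimension $2k$.

Since $N$ is connected and the action is effective, $H'$ acts faithfully on
$T_zN$, hence on $T_\alpha U_\Ds$. It acts trivially on $O$ and on
$T_\alpha U_\Ds/O^\perp\cong O^*$, so it acts faithfully on $W$. It is thus
conjugate to a subgroup of the diagonal torus of $\mathrm U(k)$, and by
dimension it is the whole of that torus. In particular, every $H'$-fixed vector
of $O^\perp=\ker\d\mu_\alpha$ lies in $O$. The vertical space
$V\leq T_\alpha U_\Ds$ is fixed by $H'$, and $\d\mu_\alpha$ agrees with $\mu$
on it. Therefore
\[
\ker\mu|_V=V\cap O=\h\cdot\alpha.
\]

Give $V$ an $H$-invariant inner product. By invariance of $\mu$ we have
$\h\cdot V\sub\ker\mu|_V=\h\cdot\alpha$, and the last space is orthogonal to
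$\alpha$. Since $\h$ acts by skew endomorphisms, it follows that
$\h\cdot\alpha=0$. So $\mu|_V$ is injective, and its invariance forces $H=H'$.
The nonzero weights on $T_zN=T_\alpha U_\Ds/V$ are those of $W$, which form a
basis of the weight lattice.
\end{proof}

\subsection{Standard charts and angular coordinates}\label{s:charts}

Suppose that the action on $N$ is locally standard. The material in this
subsection can be found in~\cite{KK}; we include the local computations because
we use them later. By the slice theorem, $N$ is covered by \emph{standard
charts}, that is, equivariant open embeddings of invariant open sets into
\[
\C^k\times(\Sph^1)^{n-k}\times\R^{m-k},
\]
where $\T$ rotates the first $n$ coordinates by means of a basis
$e_1,\ldots,e_n$ of $\Lambda$. We write the coordinates as
$z_s=\sqrt{x_s}\,e^{i\theta_s}$ for $s\leq k$, $e^{i\theta_j}$ for $k<j\leq n$,
and $x_a$ for $k<a\leq m$. On the dense open set $N^\circ$ where the action is
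free, the \emph{angular coordinate} $\theta=\exp(\sum\theta_ie_i)$ is an
equivariant map to $\T$. A chart is \emph{centred} at $z$ if $z_1,\ldots,z_k$
all vanish at $z$. Passing to polar coordinates in the other variables, we can
centre a chart at any of its points without changing $\theta$.

We use the following consequence of Whitney's theorem on even
functions~\cite{Whitney}. If a smooth complex function $f$ on the chart
transforms by a character of $\T$ with exponents $(b_1,\ldots,b_n)$, where
$b_s\in\{0,1\}$ for $s\leq k$, then
\begin{equation}\label{eq:whitney}
f=g(x_1,\ldots,x_m)\prod_{s\leq k}z_s^{b_s}\prod_{j>k}e^{ib_j\theta_j}
\end{equation}
with $g$ smooth. Indeed, on the slice where the $z_s$ are real and the
$\theta_j$ ($j>k$) vanish, $f$ is even or odd in each $z_s$. In particular, the
coordinates $x_1,\ldots,x_m$ make $Q=N/\T$ into a manifold with corners, whose
smooth functions are the smooth invariant functions on $N$. We write
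$\pi\colon N\to Q$ for the quotient map and $\h_q$ for the Lie algebra of the
stabilizer over $q\in Q$. The facet $\{x_s=0\}$ is \emph{labelled} by the
generators $\pm e_s$ of its stabilizer. This labelling is \emph{unimodular}:
the labels of the facets at any point are part of a basis of $\Lambda$.

\begin{lemma}\label{l:charts}
\begin{enumerate}
\item An invariant $1$-form on $N$ which annihilates every $K_v$ is the
pullback of a smooth $1$-form on $Q$.
\item In a standard chart, an invariant vector field is a
$C^\infty(Q)$-linear combination of the fields $x_s\partial_{x_s}$
$(s\leq k)$, $\partial_{x_a}$ $(a>k)$ and $\partial_{\theta_i}$ $(i\leq n)$.
\item The angular coordinates of two standard charts satisfy
$\theta'=(g\circ\pi)\,\theta$, where $g$ is a $\T$-valued function on the
overlap in $Q$ which is smooth up to the boundary.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:whitney}, the $z_s$-part of an invariant $1$-form is
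\[
\mathrm{Re}(g_sz_s\,\d\bar z_s)
=\tfrac12(\mathrm{Re}\,g_s)\,\d x_s+(\mathrm{Im}\,g_s)\,x_s\,\d\theta_s
\]
with $g_s$ smooth on $Q$, and its other coefficients are invariant. This gives
(i). Likewise an invariant vector field $X$ has $X(z_s)=g_sz_s$, so that
$X(x_s)=2x_s\mathrm{Re}\,g_s$ and $X(\theta_s)=\mathrm{Im}\,g_s$, which gives
(ii).

For (iii), centre both charts at $z$. Reordering and conjugating the $z'_s$, we
may assume $e'_s=e_s$ for $s\leq k$. Then~\eqref{eq:whitney} gives
$z'_s=g_sz_s\chi_s$ and $e^{i\theta'_j}=g_j\chi_j$, where the $\chi_i$ are
Laurent monomials in $e^{i\theta_{k+1}},\ldots,e^{i\theta_n}$. Here $|g_j|=1$,
and $g_s\neq0$ at $\pi(z)$ because $\d z'_s\neq0$. In the basis $(e'_i)$, the
components of $g$ are the smooth functions $g_i/|g_i|$.
\end{proof}

The functions in (iii) are the transition functions of a principal $\T$-bundle
$\widetilde N\to Q$ extending $N^\circ$. Conversely, given a principal bundle
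over a unimodularly labelled $Q$, divide the fibre over each $q$ by the
subtorus generated by the labels at $q$, and use the formula
$z_s=\sqrt{x_s}\,e^{i\theta_s}$ to define charts. These are compatible, because
the ratio of two defining functions of a facet is smooth and positive. The two
constructions are mutually inverse, in the following sense.

\begin{prop}[Karshon--Kuroki~\cite{KK}]\label{p:KK}
Let $Q$ be a connected, unimodularly labelled $m$-manifold with corners. Every
principal $\T$-bundle over $Q$ is isomorphic to $\widetilde N$ for some locally
standard $N$ with labelled quotient $Q$. The equivariant diffeomorphisms
$N\to N'$ over $Q$ correspond bijectively to the bundle isomorphisms
$\widetilde N\to\widetilde N'$ over $Q$, corresponding maps being equal on
$N^\circ$.
\end{prop}

By a \emph{connection} on $N$ we mean a principal connection form $\vartheta$
on $\widetilde N$. In a standard chart, $\vartheta=\sum e_i\,\d\theta_i+A$,
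where $A$ is a smooth $\ab$-valued $1$-form on an open subset of $Q$.

\subsection{Invariant distributions and their Levi forms}\label{s:levi}

We regard a smooth map $\cE\colon Q\to\Gr_\ell(\ab^*)$ also as a rank $\ell$
subbundle of $Q\times\ab^*$. Let $\rho\colon Q\times\ab\to\cE^*$ be the
restriction map; its kernel $\Theta=\cE^0$ has rank $m$. The derivative of $\cE$
assigns to each $\xi\in\cE_q$ a linear map between $m$-dimensional spaces,
\[
S_\xi\colon T_qQ\to\ab^*/\cE_q,\qquad S_\xi(X)=\d\xi(X)\bmod\cE_q,
\]
where $\xi$ is extended arbitrarily to a local section of $\cE$.

Let $N$ be locally standard with quotient $Q$. We call $\cE$ \emph{adapted} if
$\cE_q\leq\h_q^0$ for all $q$. In a standard chart, any section $\xi$ of an
adapted $\cE$ satisfies
\begin{equation}\label{eq:b}
\ip{\xi,e_s}=b_sx_s\qquad(s\leq k)
\end{equation}
for smooth functions $b_s$. Since $x_s\d\theta_s$ is smooth on $N$, for any
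connection $\vartheta$ the form $\eta^\xi=\ip{\xi,\vartheta}$ extends smoothly
from $N^\circ$ to $N$. It is invariant, with $\eta^\xi(K_v)=\ip{\xi,v}$. Hence a
local frame of $\cE$ gives $\ell$ pointwise independent $1$-forms, and we let
$\Ds(\cE,\vartheta)$ be their common kernel.

\begin{prop}\label{p:dist}
The invariant rank $2m$ distributions on $N$ for which $\mu$ is fibrewise
injective are precisely the $\Ds(\cE,\vartheta)$, with $\cE$ adapted and
$\vartheta$ a connection. The distribution determines $\cE$, by
$\cE_{\pi(z)}=\mu(\Ds^0_z)$, and
$\Ds(\cE,\vartheta)=\Ds(\cE,\vartheta')$ if and only if
$\vartheta'-\vartheta\in\Omega^1(Q,\Theta)$.
\end{prop}
\begin{proof}
Given such a distribution $\Ds$, the map $z\mapsto\mu(\Ds^0_z)$ is smooth and
invariant, so it descends to a smooth map $\cE$, which is clearly adapted. Each
section $\xi$ of $\cE$ is $\mu(\alpha^\xi)$ for a unique section $\alpha^\xi$ of
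$\Ds^0$, necessarily invariant. Choose a connection $\vartheta_0$. By
Lemma~\ref{l:charts}(i), $\alpha^\xi-\ip{\xi,\vartheta_0}$ is a $1$-form on $Q$.
It is $C^\infty(Q)$-linear in $\xi$, so it defines $\beta\in\Omega^1(Q,\cE^*)$.
Now $\Ds=\Ds(\cE,\vartheta_0+A)$ if and only if $\rho(A)=\beta$, and $\rho$ is
surjective with kernel $\Theta$. Conversely, for $\Ds(\cE,\vartheta)$ we have
$\mu(\eta^\xi)=\xi$.
\end{proof}

As in~\cite{ACGL}, we call $\cE$ the \emph{grassmannian momentum map}. The next
lemma shows that the connection has no bearing on which components of the Levi
form are nondegenerate.

\begin{lemma}\label{l:levi}
Let $\Ds=\Ds(\cE,\vartheta)$ and let $\xi$ be a section of $\cE$. Take a
standard chart centred at $z$, and put $q=\pi(z)$ and
$F=\{x_1=\cdots=x_k=0\}\sub Q$. The following are equivalent.
\begin{enumerate}
\item $\d\eta^\xi$ is nondegenerate on $\Ds_z$.
\item The numbers $b_s(q)$ in~\eqref{eq:b} are nonzero, and $S_{\xi(q)}$ maps
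$T_qF$ isomorphically onto $\h_q^0/\cE_q$.
\item $S_{\xi(q)}$ is invertible.
\end{enumerate}
\end{lemma}
\begin{proof}
Along $F$, $\xi$ takes values in $\h_q^0$, so $S_{\xi(q)}$ maps $T_qF$ into
$\h_q^0/\cE_q$. Both spaces have dimension $m-k$, and the induced map
$T_qQ/T_qF\to\h_q^*$ is diagonal with entries $b_s(q)$. Thus (ii) and (iii) are
equivalent.

In the chart,
\[
\eta^\xi=\sum_{s\leq k}b_sx_s\,\d\theta_s+\sum_{j>k}\ip{\xi,e_j}\,\d\theta_j
+\ip{\xi,A}.
\]
For $s\leq k$, the smooth forms $\d x_s$ and $x_s\d\theta_s$ vanish at $z$,
while $\d x_s\wedge\d\theta_s$ is twice the area form of the $z_s$-plane. Hence
there is a $\d\eta^\xi$-orthogonal splitting $\Ds_z=\C^k\oplus\Ds'_z$, where
$\Ds'_z=\Ds_z\cap T_z\pi^{-1}(F)$, and on $\C^k$ the form is
$\sum b_s(q)\,\d x_s\wedge\d\theta_s$. The second summand lies in an exact
sequence
\begin{equation}\label{eq:Dprime}
0\to\Theta_q/\h_q\to\Ds'_z\xrightarrow{\pi_*}T_qF\to0,
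\end{equation}
the first map being $v\mapsto K_v$. By invariance,
$\d\eta^\xi(Y,K_v)=\ip{\d\xi(\pi_*Y),v}$. So $\Theta_q/\h_q$ is an isotropic
subspace of $\Ds'_z$ of half its dimension, and its pairing with $T_qF$ is given
by $S_{\xi(q)}$. Thus (i) and (ii) are equivalent.
\end{proof}

\section{Classification of toric contact manifolds}

\subsection{Delzant maps and connection classes}\label{s:class}

\begin{defn}\label{d:delzant}
Let $Q$ be a connected $m$-manifold with corners. A smooth map
$\cE\colon Q\to\Gr_\ell(\ab^*)$ is a \emph{Delzant map} if for every $q\in Q$:
\begin{itemize}
\item $S_\xi$ is invertible for some $\xi\in\cE_q$;
\item if $\{x_s=0\}$, $s\leq k$, are the local facets through $q$, there is a
basis $e_1,\ldots,e_n$ of $\Lambda$ such that, near $q$, $\cE$ annihilates $e_s$
along $\{x_s=0\}$.
\end{itemize}
\end{defn}

By the first condition, a Delzant map is an immersion. It also determines the
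vectors $\pm e_s$, and hence a unimodular labelling of $Q$. Indeed, if $q$ lies
in a facet $F$ and $S_\xi$ is invertible, then $\cE_q+\d\xi(T_qF)$ is a
hyperplane in $\ab^*$, and it annihilates any vector which $\cE$ annihilates
along $F$.

Let $\widehat H(Q)$ be the abelian group of isomorphism classes of principal
$\T$-bundles with connection over $Q$. An element of $\Omega^1(Q,\Theta)$
defines a connection on the trivial bundle, and we let $\cM(\cE)$ be the
cokernel of the resulting homomorphism $\Omega^1(Q,\Theta)\to\widehat H(Q)$. We
also define
\[
\delta\colon C^\infty(Q,\ab)\to\Omega^1(Q,\cE^*),\qquad\delta v=\rho(\d v).
\]
A toric contact manifold \emph{over} $(Q,\cE)$ is one equipped with a
diffeomorphism $N/\T\cong Q$ under which its grassmannian momentum map is
$\cE$.

\begin{thm}\label{t:class}
The grassmannian momentum map of a toric contact manifold is a Delzant map. For
any Delzant map $\cE$ on $Q$, the assignment
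\[
(N,\Ds(\cE,\vartheta))\mapsto[\widetilde N,\vartheta]
\]
is a bijection from the toric contact manifolds over $(Q,\cE)$, up to
isomorphism over $Q$, onto $\cM(\cE)$. There is an exact sequence
\begin{equation}\label{eq:exact}
H^1(Q,\Lambda)\to\frac{\Omega^1(Q,\cE^*)}{\delta C^\infty(Q,\ab)}
\to\cM(\cE)\to H^2(Q,\Lambda)\to0.
\end{equation}
\end{thm}
\begin{proof}
By Propositions~\ref{p:trans} and~\ref{p:dist}, any toric contact manifold has
the form $(N,\Ds(\cE,\vartheta))$, and its class $[\widetilde N,\vartheta]$ in
$\cM(\cE)$ does not depend on the choice of $\vartheta$. The map $\cE$ is
adapted, and is thus Delzant by Lemma~\ref{l:levi}. Isomorphisms over $Q$
preserve the class, by Proposition~\ref{p:KK}.

Suppose that two manifolds over $(Q,\cE)$ have the same class. They induce the
same labelling of $Q$, namely that of $\cE$. There is a bundle isomorphism
$\widetilde N\to\widetilde N'$ pulling back $\vartheta'$ to $\vartheta$ modulo
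$\Omega^1(Q,\Theta)$. By Propositions~\ref{p:KK} and~\ref{p:dist} it induces an
isomorphism of toric contact manifolds.

Given a Delzant map and any bundle with connection, Proposition~\ref{p:KK}
realizes the bundle as $\widetilde N$, using the labelling determined by $\cE$.
Then $\cE$ is adapted, and $\Ds(\cE,\vartheta)$ is contact by
Lemma~\ref{l:levi}. This proves that the assignment is bijective.

The Chern class maps $\cM(\cE)$ onto $H^2(Q,\Lambda)$. Its kernel consists of
the classes of connections on the trivial bundle, so it is the quotient of
$\Omega^1(Q,\cE^*)$ by the forms $\rho(g^{-1}\d g)$ with $g\in C^\infty(Q,\T)$.
Since $C^\infty(Q,\T)/\exp C^\infty(Q,\ab)\cong H^1(Q,\Lambda)$, we
obtain~\eqref{eq:exact}.
\end{proof}

An arbitrary isomorphism induces a diffeomorphism of orbit spaces which
intertwines the grassmannian momentum maps, so this proves the first part of
Theorem~A.

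\begin{rem}
For sections $v$ of $\Theta$ and $\xi$ of $\cE$ we have
$\ip{\xi,\d v}=-\ip{\d\xi,v}$. If $\ell=1$, it follows that $\delta$ maps
$\Gamma(\Theta)$ onto $\Omega^1(Q,\cE^*)$. Then $\cM(\cE)=H^2(Q,\Lambda)$, in
agreement with~\cite[Theorem~2.18]{Lerman}.
\end{rem}

\subsection{Existence on locally standard manifolds}\label{s:exist}

In codimension one, a Delzant map is an immersion into a projective space of the
same dimension, which severely restricts $Q$. In higher codimension there is no
restriction. The reason is the following count, which is classical in
Kronecker's theory of matrix pencils.

\begin{lemma}\label{l:pencil}
For $d\geq1$, the pairs $(A,B)$ of real $d\times d$ matrices with
$\det(A+tB)=0$ for all $t$ form an algebraic set of codimension at least $d+1$.
\end{lemma}
\begin{proof}
For such a pair there is a polynomial vector $v(t)=\sum_{i=0}^\nu v_it^i$ with
$v_0\neq0$ and $(A+tB)v(t)=0$. Thus $Av_0=0$, $Av_i=-Bv_{i-1}$ and $Bv_\nu=0$.
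If the span $V$ of the $v_i$ has dimension $p$, then $AV=BV$ lies in a subspace
$W$ of dimension $p-1$. For fixed $V$ and $W$ this imposes $2p(d-p+1)$
independent linear conditions on $(A,B)$, while $(V,W)$ depends on
$p(d-p)+(p-1)(d-p+1)$ parameters. The difference is $d+1$.
\end{proof}

\begin{thm}\label{t:exist}
If $\ell\geq2$, then $N$ carries an invariant contact distribution of
codimension $\ell$ if and only if the action is locally standard.
\end{thm}
\begin{proof}
Necessity is Proposition~\ref{p:trans}. For sufficiency, by Lemma~\ref{l:levi}
we need only find an adapted $\cE$ such that some $S_\xi$ is invertible at each
point.

Choose a sign for the label $e_s$ of each facet $Q_s$. There is a smooth map
$\xi^\circ\colon Q\to\ab^*$ such that each $\ip{\xi^\circ,e_s}$ vanishes on
$Q_s$ with positive inward derivative: in a chart we can take
$\sum_{s\leq k}x_se_s^*$, and the condition is preserved by partitions of unity.
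Let $\As$ be the set of $(\xi_1,\ldots,\xi_\ell)\in C^\infty(Q,\ab^*)^\ell$ such
that each $\ip{\xi_j-\xi^\circ,e_s}$ vanishes, with its first derivatives, along
$Q_s$. This is a nonempty closed affine subspace of a Fr\'echet space, hence a
Baire space.

Let $F=\{x_1=\cdots=x_k=0\}$ in a standard chart. Put $d=m-k$, and let $\h$ be
the span of $e_1,\ldots,e_k$. For any element of $\As$, the maps $\xi_j|_F$ take
values in $\h^0$, which has dimension $d+\ell$. Write $\zeta_t=\xi_1+t\xi_2$. In
the space of $1$-jets of maps $F\to(\h^0)^\ell$ at a point, let $Z$ be the
algebraic set on which
\[
\xi_1\wedge\cdots\wedge\xi_\ell\wedge\partial_{x_{k+1}}\zeta_t\wedge\cdots
\wedge\partial_{x_m}\zeta_t=0\qquad\text{for all }t.
\]
The jets with $\xi_1,\ldots,\xi_\ell$ dependent have codimension $d+1$. The rest
of $Z$ is empty if $d=0$, and otherwise has codimension at least $d+1$, by
Lemma~\ref{l:pencil} applied to $\d\xi_1$ and $\d\xi_2$ modulo the span of the
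$\xi_j$.

For compact $C\sub F$, the elements of $\As$ whose jets along $F$ avoid $Z$ over
$C$ form an open set. To see that it is dense, add $\chi L_j$ to each $\xi_j$,
where $\chi$ is a cutoff function supported in the chart and equal to $1$ near
$C$, and $L_j$ is an $\h^0$-valued affine function of $x_{k+1},\ldots,x_m$. The
result lies in $\As$, and at each point of $F$ near $C$ its jet depends on
$L=(L_j)$ by an affine isomorphism. Since the codimension of $Z$ exceeds
$\dim F$, almost every $L$ avoids $Z$ over $C$.

Countably many such sets $C$ cover $Q$, so some element of $\As$ avoids $Z$
everywhere. Its components are pointwise independent and span an adapted $\cE$.
At any $q\in Q$, the map $S_{\zeta_t}\colon T_qF\to\h_q^0/\cE_q$ is invertible
for all but finitely many $t$. The numbers $b_s(q)$ for $\zeta_t$ are $1+t$
times those for $\xi^\circ$, so they are nonzero if $t\neq-1$. Now
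Lemma~\ref{l:levi} completes the proof.
\end{proof}

For instance, when $\ell\geq2$, every principal $\T$-bundle over every connected
$m$-manifold is a toric contact manifold.

\section{Toric contact manifolds of Reeb type}\label{s:reeb}

\subsection{The grassmannian image and its differential operator}
\label{s:operator}

In our notation, a toric contact manifold has \emph{Reeb type} in the sense
of~\cite{ACGL} if there are an $\ell$-dimensional subspace $\g\leq\ab$ and an
element $\lambda\in\g^*$ with two properties. First, restriction
$\cE_q\to\g^*$ is bijective for all $q$. Second, the section $\xi_0$ of $\cE$
which restricts to $\lambda$ gives a contact form $\eta^{\xi_0}$; by
Lemma~\ref{l:levi}, this means that $S_{\xi_0}$ is everywhere invertible. Both
properties depend only on $\cE$.

Suppose that $N$ is compact of Reeb type. Put $r=\ell-1$, extend
$\lambda_0=\lambda$ to a basis $\lambda_0,\ldots,\lambda_r$ of $\g^*$, and
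choose a splitting $\ab=\g\oplus\R^m$. Then $\cE$ has a frame
\begin{equation}\label{eq:frame}
\xi_j=(\lambda_j,y^j),\qquad y^j\colon Q\to\R^m,\quad0\leq j\leq r,
\end{equation}
and $S_{\xi_j}=\d y^j$. By~\cite[Theorem~1]{ACGL}, which is independent of the
local uniqueness assertion discussed in the introduction, $x:=y^0$ maps $Q$
bijectively onto a simple convex polytope $\Delta\sub\R^m$. As $\d x$ is
invertible, $x$ is a diffeomorphism and $\cE$ is an embedding. Its image is the
\emph{grassmannian image} $\Xi$. We identify $Q$, $\Xi$ and $\Delta$, and write
$\cM(\Xi)=\cM(\cE)$. Since $\cE$ is injective, every isomorphism between
manifolds with grassmannian image $\Xi$ is an isomorphism over $\Xi$.

Thus $\Xi$ is the graph of $y=(y^1,\ldots,y^r)$ over $\Delta$. Keeping the other
data and the labels $e_s$ fixed, let $\cY$ be the set of
$y\in C^\infty(\Delta,\R^{mr})$ for which each $\ip{\xi_j,e_s}$ vanishes on the
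facet labelled by $e_s$. It is a closed affine subspace, and every $y\in\cY$
defines a Delzant map of Reeb type. A property of $\Xi$ is \emph{generic} if it
holds on a residual subset of each such $\cY$.

Let $Z^2(\Delta,\R^r)$ be the space of closed $\R^r$-valued $2$-forms on
$\Delta$. Writing $u_a=\partial u/\partial x_a$, we define
\begin{equation}\label{eq:P}
P\colon C^\infty(\Delta)\to Z^2(\Delta,\R^r),\qquad
(Pu)_j=\sum_{a=1}^m\d y^j_a\wedge\d u_a\quad(1\leq j\leq r).
\end{equation}
Two manifolds with grassmannian image $\Xi$ are \emph{locally isomorphic} if
they are isomorphic over a neighbourhood of each point of $\Xi$. Recall that
$\con$ is the sheaf on $\Xi$ of invariant vector fields whose flows preserve
$\Ds$.

\begin{thm}\label{t:coker}
The toric contact manifolds with grassmannian image $\Xi$ are parametrized up to
isomorphism by the vector space
\[
\cM(\Xi)\cong\frac{\Omega^1(\Delta,\cE^*)}{\delta C^\infty(\Delta,\ab)}
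\cong\frac{Z^2(\Delta,\R^r)}{PC^\infty(\Delta)}.
\]
The sheaf $\con$ is the kernel of $\delta$, and $H^1(\Xi,\con)$ is the subspace
of $\cM(\Xi)$ represented by forms which are locally in the image of $P$. Two
manifolds are locally isomorphic if and only if their classes differ by an
element of this subspace.
\end{thm}
\begin{proof}
The first isomorphism is~\eqref{eq:exact}, as $\Delta$ is contractible. Use the
frame~\eqref{eq:frame} to write $\beta\in\Omega^1(\Delta,\cE^*)$ as
$(\beta_0,\ldots,\beta_r)$, with $\beta_0=b\cdot\d x$, and set
\[
\Phi(\beta)=\bigl(\d(\beta_j-b\cdot\d y^j)\bigr)_{1\leq j\leq r}.
\]
Taking $b=0$ and using the Poincar\'e lemma, we see that $\Phi$ maps onto
$Z^2(\Delta,\R^r)$.

A function $v\colon\Delta\to\ab$ is freely specified by its $\R^m$-component $w$
and the functions $f_j=\ip{\xi_j,v}$, and then
\begin{equation}\label{eq:delta}
(\delta v)_j=\d f_j-w\cdot\d y^j\qquad(0\leq j\leq r).
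\end{equation}
For $\beta=\delta v$ we have $b=\nabla f_0-w$, so $\Phi(\delta v)=Pf_0$.
Conversely, suppose $\Phi(\beta)=Pu$, and put $f_0=u$ and $w=\nabla u-b$. For
$j\geq1$, the form $\beta_j+w\cdot\d y^j$ is closed, hence equal to $\d f_j$ for
some $f_j$. Then $\beta=\delta v$. This gives the second isomorphism. The same
computation on convex open subsets of $\Delta$ shows that $\beta$ is locally in
the image of $\delta$ if and only if $\Phi(\beta)$ is locally in the image of
$P$. By Theorem~\ref{t:class} applied to such subsets, this is the condition for
classes differing by $[\beta]$ to be locally isomorphic.

The flow of a section $X$ of $\con$ preserves $\cE\circ\pi$, and $\cE$ is an
immersion, so $\pi_*X=0$. By Lemma~\ref{l:charts}(ii), $X=K_v$ for a unique
smooth $\ab$-valued function $v$ on an open subset of $\Delta$. The flow of such
a field pulls back $\vartheta$ to $\vartheta+t\,\d v$, so it preserves $\Ds$ if
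and only if $\delta v=0$. We thus have an exact sequence of sheaves
\[
0\to\con\to C^\infty(\,\cdot\,,\ab)\xrightarrow{\delta}\cI\to0,
\]
where $\cI$ is the sheaf of forms locally in the image of $\delta$. The middle
sheaf is fine, so $H^1(\Xi,\con)=\cI(\Delta)/\delta C^\infty(\Delta,\ab)$.
\end{proof}

\begin{ex}\label{e:counter}
Let $N=\Sph^{2m+1}\times(\Sph^1)^r$, with coordinates
$z_s=\sqrt{x_s}\,e^{i\theta_s}$ ($0\leq s\leq m$) on the unit sphere and angles
$t_1,\ldots,t_r$ on the torus. Let $\Ds_0$ be the common kernel of
\[
\eta_0=\sum_{s=0}^mx_s\,\d\theta_s\qquad\text{and}\qquad
\eta_j=\d t_j\quad(1\leq j\leq r).
\]
Let $\g$ have basis $\sum_s\partial_{\theta_s},\partial_{t_1},\ldots,
\partial_{t_r}$, with complement spanned by
$\partial_{\theta_1},\ldots,\partial_{\theta_m}$. Then $\Delta$ is the standard
simplex and $y=0$. Hence $P=0$, so $H^1(\Xi,\con)=0$, whereas
$\cM(\Xi)=Z^2(\Delta,\R^r)$.

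The failure of uniqueness can be checked directly. On $\Sph^5\times\Sph^1$, let
$\Ds_1$ be the common kernel of $\eta_0$ and $\d t_1+x_1\d x_2$. The added term
annihilates every $K_v$, so $\Ds_1$ is toric of Reeb type, with the same
grassmannian image as $\Ds_0$. The components of the Levi form of $\Ds_0$ are
everywhere proportional. On $N^\circ$, however, $\d\eta_0$ has rank four on
$\Ds_1$ and $\d x_1\wedge\d x_2$ has rank two. So $\Ds_0$ and $\Ds_1$ are not
diffeomorphic, even locally on $N^\circ$ and ignoring the action. This
contradicts the parametrization by $H^1(\Xi,\con)$ stated in~\cite{ACGL}.
\end{ex}

\subsection{Rigidity and moduli}\label{s:moduli}

Let $\cP_\nu$ be the space of polynomials of degree at most $\nu$ on $\R^m$. Its
dimension is $d_\nu=\nu^m/m!+O(\nu^{m-1})$.

\begin{thm}\label{t:size}
\begin{enumerate}
\item If $m=1$ or $\ell=1$, then $\cM(\Xi)=0$.
\item If $m=\ell=2$ and the Levi form has exactly two degenerate components, up
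to scale, at every point, then $\cM(\Xi)=0$.
\item If $(m-1)(\ell-1)\geq2$, then $\cM(\Xi)/H^1(\Xi,\con)$ is infinite
dimensional.
\end{enumerate}
\end{thm}
\begin{proof}
In case (i), $Z^2(\Delta,\R^r)=0$. In case (ii), write
$y_{ab}=\partial y^1_a/\partial x_b$, so that
\[
Pu=\bigl(-y_{12}u_{11}+(y_{11}-y_{22})u_{12}+y_{21}u_{22}\bigr)\,
\d x_1\wedge\d x_2.
\]
By Lemma~\ref{l:levi}, the degenerate components of the Levi form are the zeros
of the quadratic form $\det(t_0\,\mathrm{Id}+t_1\d y^1)$. Its discriminant
$(y_{11}-y_{22})^2+4y_{12}y_{21}$ is also that of the symbol of $P$. So $P$ is
strictly hyperbolic on $\Delta$, and it is surjective by Lemma~\ref{l:hyp} in
Appendix~\ref{a:hyp}.

For (iii), take Taylor polynomials of degree $\nu$ at an interior point of
$\Delta$. The closed $\R^r$-valued $2$-forms with coefficients in $\cP_\nu$ form
a space of dimension at least $r(md_{\nu+1}-d_{\nu+2})$, as we see by
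differentiating polynomial $1$-forms. The Taylor polynomials of the forms $Pu$,
for germs $u$, form a subspace of dimension at most $d_{\nu+2}$. By
Theorem~\ref{t:coker}, $\cM(\Xi)/H^1(\Xi,\con)$ maps onto the quotient, whose
dimension is at least
\[
\bigl(r(m-1)-1\bigr)\frac{\nu^m}{m!}+O(\nu^{m-1}).
\]
This tends to infinity with $\nu$.
\end{proof}

Part (ii) applies to $\Sph^3\times\Sph^3$ and to all nearby grassmannian images.
Example~\ref{e:counter} shows that its hypothesis on the Levi form cannot simply
be dropped.

\subsection{The cohomology of the sheaf of contact vector fields}
\label{s:sheaf}

We now answer the question raised in~\cite{ACGL}. By Theorem~\ref{t:coker}, it
asks whether $Pu=\omega$ is solvable on $\Delta$ whenever it is locally
solvable. Although $\Delta$ is contractible, there can be obstructions in the
form of periods along hypersurfaces in $\Delta$.

\begin{lemma}\label{l:periods}
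Let $m,\ell\geq2$, and let $\Sigma$ be a closed connected hypersurface in the
interior of $\Delta$ with $H^1(\Sigma,\R)\neq0$. Suppose that near $\Sigma$,
\[
y^1=\varphi(x)\,(o-x)\qquad\text{and}\qquad y^j=0\quad(j\geq2),
\]
where $o\in\R^m\setminus\Sigma$, and $\varphi$ is a smooth function with
$\varphi=0$ and $\d\varphi\neq0$ along $\Sigma$. Then $H^1(\Xi,\con)$ is
infinite dimensional.
\end{lemma}
\begin{proof}
Choose a neighbourhood $W\cong\Sigma\times(-\eps,\eps)$ of $\Sigma$, not
containing $o$, on which these formulae hold and $\varphi$ is the second
projection. Since $\sum_a\d x_a\wedge\d u_a=0$, on $W$ we have
\[
Pu=\bigl(\d\varphi\wedge\d(Ru),0,\ldots,0\bigr),\qquad\text{where}\quad
Ru=u+(o-x)\cdot\nabla u.
\]
Let $\gamma$ be the pullback to $W$ of a closed, non-exact $1$-form on $\Sigma$.
For $\chi\in C_c^\infty(-\eps,\eps)$, the form
\[
\omega_\chi=\bigl(\chi(\varphi)\,\d\varphi\wedge\gamma,0,\ldots,0\bigr)
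\]
is closed with compact support in $W$, and we extend it by zero.

Near any point of $W$ we may write $\gamma=\d f$. The equation
$Ru=\chi(\varphi)f$ is a linear ordinary differential equation along the
nonvanishing vector field $o-x$. It therefore has a smooth local solution, and
this satisfies $Pu=\omega_\chi$. Away from the support of $\omega_\chi$ we take
$u=0$. Hence $[\omega_\chi]\in H^1(\Xi,\con)$.

If $\omega_\chi=Pu$ on all of $\Delta$, then
$\d\varphi\wedge(\d(Ru)-\chi(\varphi)\gamma)=0$ on $W$. So $\chi(c)\gamma$ is
exact on $\Sigma\times\{c\}$ for every $c$, which forces $\chi=0$. Thus
$\chi\mapsto[\omega_\chi]$ is an injective linear map.
\end{proof}

Suitable hypersurfaces exist in any ball. If $x^\circ$ is its centre,
$w=x-x^\circ$ and $\varrho>0$, then the polynomial
\begin{equation}\label{eq:tube}
\sigma(x)=(|w|^2+3\varrho^2)^2-16\varrho^2(w_1^2+w_2^2)
\end{equation}
has $0$ as a regular value. Its zero set consists of the points at distance
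$\varrho$ from a circle of radius $2\varrho$. This set is diffeomorphic to
$\Sph^1\times\Sph^{m-2}$, and it lies in the ball when $\varrho$ is small.

\begin{thm}\label{t:nonvanish}
Let $(N,\Ds)$ be a compact toric contact manifold of Reeb type with
$m,\ell\geq2$, and let $B$ be any open ball in the interior of $\Delta$. Then
$\Ds$ can be modified inside $\pi^{-1}(B)$, keeping the action, the pair
$(\g,\lambda)$ and the contact form $\eta^{\xi_0}$, so that $H^1(\Xi,\con)$
becomes infinite dimensional.
\end{thm}
\begin{proof}
Let $\Sigma\sub B$ be a component of the zero set of~\eqref{eq:tube}. Using a
cutoff function supported in $B$, change $y$ so that it satisfies the hypothesis
of Lemma~\ref{l:periods} with $\varphi=\sigma$. The new $y$ lies in $\cY$, so it
defines a Delzant map $\cE'$ with the same section $\xi_0$. Now replace
$\Ds=\Ds(\cE,\vartheta)$ by $\Ds(\cE',\vartheta)$.
\end{proof}

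\begin{ex}
The phenomenon also occurs for real algebraic structures. In
Example~\ref{e:counter}, with $m,\ell\geq2$, replace $\eta_1$ by
\[
\d t_1+\eps\,\sigma(x)\,x_1(\d\theta_1-\eta_0),
\]
where the zero set of $\sigma$ lies in the interior of the simplex. Then
$y^1=\eps x_1\sigma(x)(o-x)$ with $o=(1,0,\ldots,0)$. So $H^1(\Xi,\con)$ is
infinite dimensional for every $\eps\neq0$, although it vanishes for $\eps=0$.
\end{ex}

These examples are nevertheless exceptional. The equation $Pu=0$ says that $u$
is an entropy for the system of conservation laws with fluxes $y^1,\ldots,y^r$,
cf.~\cite{FL}, and it is folklore in that subject that an overdetermined entropy
equation usually has only affine solutions. We prove the version of this which
we need.

\begin{thm}\label{t:generic}
If $(m-1)(\ell-1)\geq2$, then for generic $\Xi$, $\con$ is the constant sheaf
with fibre $\ab$, and hence $H^1(\Xi,\con)=0$.
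\end{thm}
\begin{proof}
We identify jets at a point with polynomials, taking that point as origin. The
$\nu$-jet of $Pu$ is a bilinear function $B(y,u)$ of $y\in(\cP_{\nu+1})^{mr}$
and $u\in\cP_{\nu+2}$. Let $U_2\sub\cP_{\nu+2}$ be the set where $\Hess u(0)$
has rank at least two. Let $U_1\sub\cP_{\nu+2}$ be the set where $\Hess u(0)$
has rank one and all $2\times2$ minors of $\Hess u$ have zero $\nu$-jet.

For $u\in U_1$, some $u_{aa}(0)$ is nonzero, and for $b\neq a$ the functions
$u_{bb}$ and $u_{ab}^2/u_{aa}$ have the same $\nu$-jet. By induction on the
degree in $x_b$, all coefficients of $u$ are rational functions of those of
degree at most one in $x_b$. So $\dim U_1=O(\nu^{m-1})$, and we may fix $\nu$
such that $\dim U_1<d_\nu$ and $\dim U_2=d_{\nu+2}<2d_\nu$.

We claim that $B(\cdot,u)$ has rank at least $i\,d_\nu$ for $u\in U_i$. Choose
$a$ with $\d u_a(0)\neq0$, and complete $w_1=u_a$ to local coordinates
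$w_1,\ldots,w_m$. If the only nonzero component of $y^j$ is $y^j_a=f$, then
$(Pu)_j=\d f\wedge\d w_1$, in which the coefficient $\partial f/\partial w_m$ of
$\d w_m\wedge\d w_1$ can have any $\nu$-jet. So the rank is at least $rd_\nu$.
This proves the claim unless $i=2$ and $r=1$. In that case $m\geq3$, and we may
also arrange $w_2=u_b$ for some $b$. We then obtain all forms
$\d f\wedge\d w_1+\d g\wedge\d w_2$, in which the coefficients of
$\d w_m\wedge\d w_1$ and $\d w_m\wedge\d w_2$ are independently arbitrary. The
claim follows.

Hence the semialgebraic set of $(y,u)$ with $u\in U_1\cup U_2$ and $B(y,u)=0$
has smaller dimension than $(\cP_{\nu+1})^{mr}$. The closure $Z$ of its
projection to $(\cP_{\nu+1})^{mr}$ is therefore nowhere dense. At an interior
point of $\Delta$, the jet map $\cY\to(\cP_{\nu+1})^{mr}$ is continuous, affine
and onto, hence open. So for $y$ in a residual subset of $\cY$, the jets of $y$
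avoid $Z$ on a countable dense set $D$ of interior points.

For such $y$, let $u$ be a local solution of $Pu=0$. If $\Hess u$ is not
identically zero, it has constant positive rank on some nonempty open set. At a
point of $D$ in this set, the jet of $u$ lies in $U_1\cup U_2$, which is
impossible. So $u$ is locally affine. Now if $\delta v=0$, then $Pf_0=0$ and
$w=\nabla f_0$ in the notation of~\eqref{eq:delta}. Hence $w$ is locally
constant, so $\d v$ takes values in $\g\cap\Theta=0$. Thus $\con$ is constant,
and its $H^1$ vanishes because $\Delta$ is contractible.
\end{proof}

\subsection{Real structures and CR structures}\label{s:real}

It remains to identify the origin of $\cM(\Xi)$, which is the class of the flat
connections. A \emph{CR structure} on $\Ds$ is a complex structure $J$ on $\Ds$
such that, for sections $X,Y$ of $\Ds$, the field $[JX,Y]+[X,JY]$ lies in $\Ds$
and
\begin{equation}\label{eq:CR}
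[JX,JY]-[X,Y]=J\bigl([JX,Y]+[X,JY]\bigr).
\end{equation}
As in~\cite{lrtg}, it is \emph{Levi definite} if at each point
$\d\alpha(\cdot,J\cdot)$ is positive definite on $\Ds$ for some
$\alpha\in\Ds^0$.

\begin{thm}\label{t:real}
A compact toric contact manifold $(N,\Ds)$ of Reeb type has class
$0\in\cM(\Xi)$ if and only if it has a contactomorphism $\tau$ with
$\tau(t\cdot z)=t^{-1}\cdot\tau(z)$ for all $t\in\T$ and $z\in N$. This is the
case whenever $\Ds$ has an invariant Levi definite CR structure.
\end{thm}
\begin{proof}
Trivialize $\widetilde N$ by an equivariant map $\theta\colon\widetilde N\to\T$,
with flat connection $\vartheta_0=\theta^{-1}\d\theta$. The involution
$\tau_0(z)=\theta(z)^{-2}\cdot z$ of $N^\circ$ extends smoothly to $N$: in a
standard chart it is complex conjugation followed by the action of a smooth
$\T$-valued function on $Q$. It inverts the action, and
$\tau_0^*\vartheta_0=-\vartheta_0$, so it exchanges the distributions
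$\Ds(\cE,\vartheta_0\pm A)$. Any other diffeomorphism inverting the action is
the composite of $\tau_0$ with an equivariant one. So $\tau$ exists if and only
if the class $c$ of $\Ds$ satisfies $c=-c$, that is, $c=0$.

Now let $J$ be an invariant Levi definite CR structure. We first carry out the
usual construction of angular coordinates on $N^\circ$, cf.~\cite{lrtg}. The
space $\Ks_z=\{K_{v,z}\mid v\in\Theta_{\pi(z)}\}$ is the intersection of $\Ds_z$
with the tangent space to the orbit. It is isotropic for the Levi form, by the
proof of Lemma~\ref{l:levi}, so definiteness gives $\Ks_z\cap J\Ks_z=0$ for all
$z\in N$. Hence $\cH=J\Ks\leq\Ds$ is the horizontal distribution of a principal
connection on $N^\circ$. For sections $v,w$ of $\Theta$, the fields $X=K_v$ and
$Y=K_w$ commute. As $JX$ and $JY$ are invariant, $[JX,Y]+[X,JY]$ is tangent to
the orbits, so it lies in $\Ks$. By~\eqref{eq:CR}, $\cH$ is integrable.

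It now suffices to show that $\cH$ extends to a connection on $\widetilde N$,
for then $\Ds=\Ds(\cE,\vartheta)$ with $\vartheta$ flat. Take a standard chart
centred at $z$, with $q$ and $F$ as in Lemma~\ref{l:levi}. For $s\leq k$, let
$v_s$ be the projection of $e_s$ to $\Theta$ along $\g$, so that $v_s-e_s$ is
divisible by $x_s$. Complete these sections to a local frame $v_1,\ldots,v_m$ of
$\Theta$. By Lemma~\ref{l:charts}(ii), the invariant fields $X_a=JK_{v_a}$
extend smoothly to $\widetilde N$.

For $s\leq k$, the field $X_s$ vanishes along $\{z_s=0\}$. There $J$ commutes
with the isotropy action of the circle generated by $e_s$, so it acts on the
$z_s$-plane as $\pm i$. Hence $X_s(z_s)=g_sz_s$ with $g_s=\pm1$ on $\{x_s=0\}$.
It follows that all the coefficients of $X_s\mp2x_s\partial_{x_s}$, in the
expansion of Lemma~\ref{l:charts}(ii), are divisible by $x_s$. So $X_s/x_s$ is
smooth on $\widetilde N$, and its projection to $T_qQ$ is
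$\pm2\partial_{x_s}$ modulo $T_qF$.

Finally, $J$ preserves $\Ds'_z$, which is the subspace of $\Ds_z$ fixed by the
stabilizer, and so $\Ds'_z=\Ks_z\oplus J\Ks_z$. By~\eqref{eq:Dprime}, the $X_a$
with $a>k$ project to a basis of $T_qF$. Thus the fields $X_s/x_s$ ($s\leq k$)
and $X_a$ ($a>k$) span a smooth invariant horizontal distribution on
$\widetilde N$ near $q$, which extends $\cH$.
\end{proof}

Theorems~\ref{t:coker}--\ref{t:real} together prove Theorem~B.

\appendix
\section{Hyperbolic equations on a polygon}\label{a:hyp}

We use a theorem of Duistermaat and H\"ormander~\cite[Theorem~6.3.1]{DH}. Let
$L$ be a differential operator with real principal symbol on a manifold, and let
$C$ be a compact set containing no complete bicharacteristic curve. Then the
distributions $v$ supported in $C$ with $L^\top v=0$ form a finite dimensional
space of smooth functions. Moreover, for any smooth $f$ orthogonal to this
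space, $Lu=f$ has a smooth solution on a neighbourhood of $C$.

\begin{lemma}\label{l:hyp}
Let $\Delta\sub\R^2$ be a compact convex polygon, and let $L$ be a second order
operator with smooth real coefficients whose principal symbol is everywhere
nondegenerate and indefinite. Then $L$ maps $C^\infty(\Delta)$ onto itself.
\end{lemma}
\begin{proof}
Extend $L$, with the same properties, to a convex open neighbourhood of
$\Delta$. Its principal symbol factorizes there as
$\zeta\mapsto\zeta(X_1)\zeta(X_2)$, for pointwise independent smooth vector
fields $X_1,X_2$, and the bicharacteristic curves are their orbits. No orbit of
$X_i$ stays in $\Delta$: otherwise the Poincar\'e--Bendixson theorem would give
a closed orbit, which would enclose a zero of $X_i$. So it suffices to show that
a smooth $v$ supported in $\Delta$ with $L^\top v=0$ is zero.

We first apply the quoted theorem to the operators $\sqrt{-1}\,X_i$. Here the
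transposed equation is a linear ordinary differential equation along each orbit,
so it has no nonzero smooth solution supported in $\Delta$. Thus there are real
functions $f_i$ near $\Delta$ with $X_if_i=-\operatorname{div}X_i$. The form
$e^{f_i}\iota_{X_i}(\d x_1\wedge\d x_2)$ is then closed, hence equal to $\d p_i$
for some function $p_i$. For $t=p_1+p_2$, both $\d t(X_1)$ and $\d t(X_2)$ are
nowhere zero, so the level curves of $t$ are noncharacteristic.

If $v\neq0$, take a point of its support at which $t$ is least. Then $v$ has
zero Cauchy data on the level curve of $t$ through this point. By local
uniqueness in the Cauchy problem for hyperbolic equations in two variables, $v$
vanishes near the point, which is a contradiction.
\end{proof}

\end{document}
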